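\documentclass[12pt]{article}
\usepackage[left=2.5cm,right=2cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Determination of period matrix of double of surface from finitely many boundary point measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact surface with boundary, orientable or not, whose double has genus $m$. We give a formula for the $b$-period matrix of the double in terms of an $O(m)\times O(m)$ matrix of values of the kernel of the DN map at arbitrary boundary points. As a consequence, the period matrix is recovered with error $O(\varepsilon)$ from the DN map known on two arbitrarily short arcs, with error $\varepsilon$ in an arbitrarily weak Sobolev norm. For $m\ge2$ we also find the exact number of point sources needed: $2m+1$ for the period matrix, and $2m+3$ for the surface together with the positions of the electrodes.
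\end{abstract}

\noindent{\bf Keywords:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, $b$-period matrix, point electrodes, Lipschitz stability.

\section{Introduction}

\paragraph{EIT problem.} By a \emph{surface} we mean a compact connected smooth two-dimensional Riemannian manifold $(M,g)$ with boundary $\Gamma\ne\varnothing$. We do not assume that $M$ is orientable or that $\Gamma$ is connected. The \emph{Dirichlet-to-Neumann} (DN) map $\Lambda$ sends a function on $\Gamma$ to the exterior normal derivative of its harmonic extension. Electric impedance tomography (EIT) seeks to recover $M$ from $\Lambda$. The conformal class of $M$ is determined by $\Lambda$ \cite{LU,B,HM}, and for fixed topology it is stable in the Teichm\"uller metric \cite{BK,K2}.

The double $X$ of $M$ is a closed Riemann surface of genus $m(M):=1-\chi(M)$. By the Torelli theorem, it is determined by any of its $b$-period matrices $\mathbb B$. For orientable $M$ with connected boundary, Korikov \cite{K} gave an algorithm that finds $\mathbb B$ from $\Lambda$. It uses the whole operator, through the eigenfunctions of the Hilbert transform, and then solves a transcendental equation in $m(M)$ unknowns. He also proved that an error $\varepsilon$ in the norm $H^1(\Gamma)\to L_2(\Gamma)$ leads to an error $O(\varepsilon)$ in $\mathbb B$.

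\paragraph{Main result.} We show that finitely many numbers suffice, for every topological type. Let $G$ be the Dirichlet Green function of $M$ and put
$$\kappa(x,y):=\partial_{\nu_x}\partial_{\nu_y}G(x,y)\qquad(x,y\in\Gamma,\ x\ne y).$$
Then $-\kappa$ is the kernel of $\Lambda$ off the diagonal. It is symmetric, and $\kappa>0$ by the Hopf lemma. Choose $k+n$ distinct points of $\Gamma$, called \emph{electrodes}: the \emph{sources} $Y=\{y_1,\dots,y_k\}$ and the \emph{receivers} $Z=\{z_1,\dots,z_n\}$. No condition is imposed on their positions. The \emph{response matrix} is
$$S=(S_{ij}),\qquad S_{ij}:=\kappa(y_i,z_j).$$

The first result is a formula for $\mathbb B$. It consists of linear algebra followed by integration of a rational function.

\begin{theorem}\label{th formula}
Let $m=m(M)\ge1$, and let either
\begin{enumerate}[label={\rm(\roman*)}]
\item $k=10m+5$ and $n\ge72m+19$, or
\item $k=2m+3$ and $n\ge72m^2+90m+19$.
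\end{enumerate}
Then Steps 1--4 of Section \ref{sec proc} define a holomorphic map $\mathscr P$ on a neighborhood $U\subset\mathbb C^{k\times n}$ of $S$ with the following property. If $S'\in U$ is a response matrix of any surface $M'$ with $m(M')=m$ {\rm(}for instance, $S'=S${\rm)}, then $\mathscr P(S')$ is a $b$-period matrix of the double of $M'$.
\end{theorem}

In particular, $\mathbb B$ is a locally Lipschitz function of $S$. The second result concerns noisy operator data.

\begin{theorem}\label{th noise}
Let $M$ be any surface, let $\Gamma_1,\Gamma_2\subset\Gamma$ be any open arcs, and let $N\ge0$ be any integer. There are $\varepsilon_0,c>0$ and a $b$-period matrix $\mathbb B$ of $X$ such that the following holds. Suppose that $0<\varepsilon<\varepsilon_0$ and that a linear operator $\Lambda'$ obeys
\begin{equation}\label{noise}
|((\Lambda'-\Lambda)f,h)|\le\varepsilon\|f\|_{H^N}\|h\|_{H^N}\qquad\big(f\in C_0^\infty(\Gamma_1),\ h\in C_0^\infty(\Gamma_2)\big).
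\end{equation}
Then the algorithm of Section \ref{sec proc}, which uses only $\varepsilon$, $N$ and the values $(\Lambda'f,h)$ for such $f,h$, returns the number $m(M)$ and a matrix $\mathbb B'$ with $\|\mathbb B'-\mathbb B\|\le c\varepsilon$.
\end{theorem}

The stability estimate of \cite{K} is the case in which $M$ is orientable, $\Gamma$ is connected, all of $\Gamma$ is accessible and the noise is small in the norm $H^1\to L_2$, which implies (\ref{noise}) with $N=1$.

The third result gives the exact number of sources. Here the metric on $\Gamma$ need not be known.

\begin{theorem}\label{th sharp}
Let $m\ge2$ and $n\ge42m+29$. Consider all surfaces with $m(M)\le m$, and suppose that $S$ is known up to multiplication of its rows and columns by positive numbers.
\begin{enumerate}[label=\alph*{\rm)}]
\item If $k\ge2m+1$, then $S$ determines the conformal class of $M$, and hence the $b$-period matrices of $X$.
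\item If $k\ge2m+3$, then $S$ determines $(M,Y,Z)$ up to a conformal diffeomorphism preserving the labels of the electrodes. The cross-ratios $\rho_{ij}=S_{ij}S_{11}/(S_{i1}S_{1j})$ define an injective immersion of the moduli space of such triples. In particular, this map is bi-Lipschitz on compact sets.
\item Both bounds on $k$ are optimal, however large $n$ is. For $k=2m$, there is a continuum of surfaces with the same $S$ and pairwise non-isomorphic doubles. For $k=2m+2$, there are two inequivalent triples $(M,Y,Z)$ with the same $S$.
\end{enumerate}
\end{theorem}

Any point of $\Gamma\setminus Y$ can be added to $Z$. Thus, by b), the currents produced on $\Gamma$ by $2m+3$ point sources also determine the way $\Gamma$ is attached to $M$, which the algorithm of \cite{K} does not recover.

\paragraph{Comments.} 1) The later papers \cite{K3,KK} relate the periods of $X$ to the spectrum of the Hilbert transform and to the determinant of $\Lambda$. They use the whole DN map of an orientable surface with connected boundary; see the end of \cite{KK} for a difficulty that arises when $\Gamma$ is disconnected. Teichm\"uller stability for non-orientable surfaces and for data on a segment is studied in \cite{K2}, where both operators are exact DN maps.

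2) Henkin and Michel \cite{HM} recover an oriented surface from the currents of three boundary potentials that satisfy an embedding condition. These data are functions on the boundary. Countably many point measurements for plane conductivities are used in \cite{HPS}. For finite-dimensional families of coefficients on a known domain, uniqueness from finitely many measurements is proved in \cite{AS,Har,APSS}. We know of no earlier result that determines the conformal class of a surface from an explicit finite number of arbitrarily placed electrodes.

3) The bidifferential used below is the Schiffer kernel \cite{SS}. The algebraic nature of such kernels on the double was exploited by Bell \cite{Bell}. Our map $\phi$ is a finite-dimensional holomorphic relative of the Poisson embedding of \cite{LLS}. Computing on a curve through the values of sections at many points is a method of Khuri-Makdisi \cite{KM}. Cycles are described as in the usual computation of periods of plane curves \cite{DH}. Lemma \ref{two curves} adapts Castelnuovo's method \cite{ACGH}.

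4) Since $\kappa$ is symmetric, Theorem \ref{th sharp}, c) also bounds $n$ from below. So the numbers of receivers in Theorem \ref{th formula}, (i) and Theorem \ref{th sharp} have the optimal order in $m$, but we do not know the best constants. The examples in c) have disconnected boundary, and the first family is non-orientable; fewer sources may suffice in smaller classes of surfaces. As in \cite{K}, the stability constants depend on the surface. We make no claim about numerical efficiency.

\section{Preliminaries}

In this section and the next, $m=m(M)$.

\paragraph{Double.} The surface $X$ carries an antiholomorphic involution $\tau$ with $X/\tau=M$ and with fixed set $\Gamma$. Over the interior of $M$, it is the orientation cover. Near a point of $\Gamma$, take a conformal coordinate $t$ on $M$ with $\Im t\ge0$ and extend it by $t\circ\tau=\bar t$; we call this a \emph{boundary chart}. Functions on $M$ are identified with $\tau$-invariant functions on $X$.

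Let $E$ be the flat line bundle on $X$ whose frame is $1$ over $X\setminus\Gamma$ and ${\rm sgn}\,\Im t$ over a boundary chart. Its transition functions are $\pm1$, and it is trivial if $M$ is orientable. By the reflection principle, a harmonic function on $M$ that vanishes on an arc of $\Gamma$ is a harmonic section of $E$ across this arc. Let $K$ be the canonical bundle and put $\mathcal L:=K\otimes E$. Then $\mathcal L^2=K^2$, and
\begin{equation}\label{count}
\text{a nonzero meromorphic section of $\mathcal L$ with $j$ poles has $2m-2+j$ zeros},
\end{equation}
counted with multiplicities. Sections are always written in the frames given by a local coordinate and a flat frame of $E$.

\paragraph{Bidifferential.} Put $B(x,y):=-4\pi\,\partial_x\partial_yG(x,y)$, where $\partial$ is the complex derivative. This is a symmetric section of $\mathcal L\boxtimes\mathcal L$, holomorphic where $x\ne y,\tau y$. In local coordinates, the singular terms of $G$ are $-\frac1{2\pi}\log|x-y|$ and multiples of $\log|x-\bar y|$. The latter are annihilated by $\partial_x\partial_y$. Hence the only pole of $B$ is the diagonal, and there
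\begin{equation}\label{pole}
B(x,y)=(x-y)^{-2}+\text{holomorphic}.
\end{equation}
At points of $\Gamma$ we use boundary charts in which $|dt|$ equals the length element at the point. Then
\begin{equation}\label{B kappa}
B(x,y)=\pi\kappa(x,y)>0\qquad(x,y\in\Gamma,\ x\neq y).
\end{equation}
Write $s_p:=B(\cdot,p)$. For $y\in\Gamma$ we have $s_y=2\pi i\,\partial P_y$, where $P_y=-\partial_{\nu_y}G(\cdot,y)$ is the Poisson kernel.

\paragraph{Map defined by the sources.} Put $s_i:=s_{y_i}$ and $\mathbf s:=(s_1,\dots,s_k)$. The $s_i$ are linearly independent sections of the bundle $A:=\mathcal L(2Y)$, of degree $2m-2+2k$. They define a map
$$\phi=(s_1:\dots:s_k):\ X\to\mathbb P^{k-1},\qquad\phi\circ\tau=\overline\phi .$$
By (\ref{B kappa}), $\phi(z_j)$ is the $j$-th column of $S$. The point $\phi(y_i)$ is the $i$-th coordinate point, and $s_l/s_i$ has a zero of order exactly two at $y_i$ for $l\ne i$.

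\begin{lemma}\label{embedding}
\begin{enumerate}[label=\alph*{\rm)}]
\item If $k\ge2m+1$, then the $s_i$ have no common zero as sections of $A$.
\item If $k\ge2m+3$, then $\phi$ is injective, and the vectors $\mathbf s(p)$, $\partial_t\mathbf s(p)$ are linearly independent for $p\notin Y$. For $p=y_i$ they are independent after the $i$-th component is deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
We use (\ref{count}) and the symmetry $s_i(p)=s_p(y_i)$.

a) For $p\notin Y$, the section $s_p$ has $2m$ zeros, so it does not vanish on all of $Y$. At $y_i$, the section $s_i$ has a pole of order exactly two.

b) If $\phi(p)=\phi(y_i)$ with $p\notin Y$, then $s_p$ has $k-1>2m$ zeros. If $\phi(p)=\phi(q)$ for distinct $p,q\notin Y$, then some $s_p-\lambda s_q$ vanishes on $Y$, but it has only $2m+2$ zeros. Finally, a nontrivial combination of $B(p,\cdot)$ and $\partial_pB(p,\cdot)$ has one pole, of order two or three. So it has at most $2m+1<k-1$ zeros.
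\end{proof}

\paragraph{Products.} If a quadratic differential $q$ has at most a double pole at $x$, let $[q]_x$ be the coefficient of $t^{-2}dt^2$, where $t(x)=0$. It does not depend on $t$. By (\ref{pole}), $[s_ys_z]_y=[s_ys_z]_z=B(y,z)$. The next lemma is the key to the procedure.

\begin{lemma}\label{span}
If $|Y|\ge2m+3$ and $|Z|\ge8m+2$, then the products $s_ys_z$ with $y\in Y$, $z\in Z$ span the space
$$\Big\{q\in H^0(K^2(2Y+2Z))\ \Big|\ \sum_{y\in Y}[q]_y=\sum_{z\in Z}[q]_z\Big\}.$$
\end{lemma}
\begin{proof}
The products lie in this space. Let $\xi$ be a linear functional on $H^0(K^2(2Y+2Z))$ that annihilates them. Point evaluations span the dual space, so $\xi(q)=\sum_a\lambda_aq(p_a)$ with finitely many distinct $p_a\notin Y\cup Z$. Put
$$\mathbf v(x):=\sum_a\lambda_aB(x,p_a)\,\mathbf s(p_a).$$
The components of $\mathbf v$ are sections of $\mathcal L$, holomorphic outside the $p_a$. They vanish on $Z$, because $v_i(z)=\xi(s_is_z)$. Near $p_a$, formula (\ref{pole}) and the expansion $\mathbf s(0)=\mathbf s(t)-t\,\partial_t\mathbf s(t)+O(t^2)$ give
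\begin{equation}\label{v near p}
\mathbf v=\lambda_a\big(t^{-2}\mathbf s-t^{-1}\partial_t\mathbf s\big)+O(1).
\end{equation}

Consider a $3\times3$ minor of the $k\times3$ matrix $(\mathbf v,\mathbf s,\partial_t\mathbf s)$. A change of coordinate adds a multiple of $\mathbf s$ to the rescaled third column, so the minor is a global section of $\mathcal L^3\otimes K$. This bundle has degree $8m-8$. By (\ref{v near p}), the minor is regular at the $p_a$. Its only poles are at the three sources that label its rows, and they have order at most three. Unless it is identically zero, it therefore has at most $8m+1$ zeros. It vanishes on $Z$, so all the minors are identically zero.

Thus, locally, $\mathbf v=\alpha\mathbf s+\beta\,\partial_t\mathbf s$ with unique meromorphic $\alpha,\beta$. Equivalently,
$$\mathbf v=\gamma\mathbf s+\partial_t(\beta\mathbf s),\qquad\gamma=\alpha-\partial_t\beta.$$
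Here $\beta$ is a global vector field, the last term is the Lie derivative of $\mathbf s$ along $\beta$, and $\gamma$ is a global function. By Lemma \ref{embedding}, b), $\alpha$ and $\beta$ are holomorphic outside the $p_a$, including at $Y$. Near $p_a$, the same lemma and (\ref{v near p}) give
$$\alpha=\lambda_at^{-2}+O(1),\qquad\beta=-\lambda_at^{-1}+O(1).$$
So $\gamma$ has no poles and is constant.

At $z\in Z$ we have $\alpha=\beta=0$, whence $\beta=-\gamma t+O(t^2)$. At $y_i$ we have $s_i=t^{-2}+O(1)$, and $\gamma s_i+\partial_t(\beta s_i)$ is regular, whence $\beta=\gamma t+O(t^2)$. The residue theorem for the differential $\beta q$ now gives
$$\xi(q)=\gamma\Big(\sum_{y\in Y}[q]_y-\sum_{z\in Z}[q]_z\Big).\qedhere$$
\end{proof}

\paragraph{Complete linear system.} We use two classical results.
\begin{enumerate}[label=(F\arabic*)]
\item If $\deg L\ge2m+1$, then $L$ is very ample, and $H^0(L^l)$ is spanned by products of $l$ sections of $L$ \cite{Mum}.
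\item If $C\subset\mathbb P^r$ is an irreducible nondegenerate curve and $\nu\ge\deg C+1-r$, then every section of $\mathcal O_C(\nu)$ is the restriction of a form of degree $\nu$ \cite{GLP}.
\end{enumerate}
Put $\nu=2$ in case (i) of Theorem \ref{th formula} and $\nu=4m+3$ in case (ii). Let
$$L:=A^\nu(-2Y),\qquad d:=\deg L.$$
Then $d=24m+6$ or $d=24m^2+30m+6$, respectively. In both cases $n>3d$. Call a monomial \emph{mixed} if it is not a power of one variable.

\begin{lemma}\label{complete}
The mixed monomials of degree $\nu$ in $s_1,\dots,s_k$ span $H^0(L)$.
\end{lemma}
\begin{proof}
They are sections of $L$. In case (i), $L=K^2(2Y)$. Split $Y$ into parts with $2m+3$ and $8m+2$ points. By Lemma \ref{span}, the products with one factor from each part span a hyperplane in $H^0(L)$. By (\ref{B kappa}), a product of two different factors from the first part is not in this hyperplane.

In case (ii), Lemma \ref{embedding} shows that $C=\phi(X)\subset\mathbb P^{2m+2}$ has degree $6m+4$ and is smooth outside the coordinate points. It also shows that the span of the functions $s_l/s_i$, $l\ne i$, contains functions with zeros of orders two and three at $y_i$. So $\phi(y_i)$ is an ordinary cusp, and its maximal ideal consists of all germs on $X$ that vanish to second order at $y_i$. Hence $H^0(L)$ is the space of sections of $\mathcal O_C(\nu)$ that vanish at the coordinate points. By (F2), these are restrictions of forms. A form vanishes at the coordinate points exactly when all its monomials are mixed.
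\end{proof}

\section{Procedure for determination of period matrix from response matrix}\label{sec proc}

We assume the hypotheses of Theorem \ref{th formula}. Each step involves finitely many discrete choices. Once they are made, the step makes sense for all complex matrices near $S$, whether or not they come from a surface.

\paragraph{Step 1. Determination of the spaces of sections.} Equip $\mathbb C^n$ with the componentwise product. Let $W_1$ be spanned by the mixed monomials of degree $\nu$ in the rows of $S$. Let $W_2$ and $W_3$ be spanned by the products of two and of three such monomials. Since $n>3d$, evaluation at the receivers is injective on $H^0(L^l)$ for $l\le3$. By (\ref{B kappa}), Lemma \ref{complete} and (F1), it gives identifications
$$W_l=H^0(L^l),\qquad\dim W_l=ld+1-m\qquad(l=1,2,3),$$
which respect multiplication.

For each $l$, choose $ld+1-m$ of the spanning monomials, and as many coordinates in $\mathbb C^n$, so that the corresponding minor is nonzero. For an arbitrary complex matrix with these three minors nonzero, define $W_l$ as the span of the chosen monomials. Define the product $W_1\times W_l\to W_{l+1}$ as the element of $W_{l+1}$ that agrees with the componentwise product in the chosen coordinates. In the monomial bases, this product depends rationally on the matrix. For a response matrix of a surface with the same $m$, a dimension count shows that we again get the spaces $H^0(L^l)$ and their true products.

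\paragraph{Step 2. Determination of Abelian differentials.} Choose $\sigma_0,\sigma_1,\sigma_2\in W_1$ with rational coordinates in the basis $\{e_\alpha\}$ of $W_1$, and put $\sigma(\zeta):=\sigma_1-\zeta\sigma_0$. Choose $2(d+1-m)-1$ of the vectors $\sigma_0e_\alpha,\sigma_1e_\alpha$ and $m$ basis vectors of $W_2$ that together form a basis of $W_2$. This is the nonvanishing of a fourth minor. Let $\ell_1,\dots,\ell_m\in W_2^*$ be the elements of the dual basis that correspond to the last $m$ vectors.

Let $V\subset W_2$ be the span of some $d$ basis vectors. For $\zeta,w\in\mathbb C$, define a map between spaces of equal dimension by
$$\mathcal A(\zeta,w):\ V\oplus W_2\to W_3,\qquad(a,b)\mapsto(w\sigma_0-\sigma_2)a+\sigma(\zeta)b .$$
Put $F:=\det\mathcal A$. This polynomial has degree at most $d$ in $w$; let $F_0(\zeta)$ be the coefficient of $w^d$. Finally, define the rational functions
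$$R_i(\zeta,w):=\ell_i(a),\quad\text{where }(a,b)=\mathcal A(\zeta,w)^{-1}\big(\sigma_0(\sigma_0\sigma_0)\big).$$

\begin{prop}\label{residue}
Let $S$ be a response matrix for which the four minors are nonzero, and let $F_0\not\equiv0$. Put $f_1=\sigma_1/\sigma_0$ and $f_2=\sigma_2/\sigma_0$. Then there is a basis $\omega_1,\dots,\omega_m$ of $H^0(K)$ such that, whenever $F_0(\zeta)\ne0$,
\begin{align}
F(\zeta,w)&=F_0(\zeta)\prod_{f_1(p)=\zeta}(w-f_2(p)),\label{F}\\
R_i(\zeta,w)&=\sum_{f_1(p)=\zeta}\Res_p\frac{\omega_i}{(w-f_2)(f_1-\zeta)}.\label{R}
\end{align}
In {\rm(\ref{F})} the points are counted with multiplicities.
\end{prop}
\begin{proof}
The number $F_0(\zeta)$ is the determinant of the map $(a,b)\mapsto\sigma_0a+\sigma(\zeta)b$. Suppose that it is nonzero. Then $\sigma_0W_2+\sigma_1W_2=W_3$, so $\sigma_0$ and $\sigma_1$ have no common zero. Let $D$ be the divisor of $\sigma(\zeta)$. Since $H^1(L)=H^1(L^2)=0$, we have $W_l/\sigma(\zeta)W_{l-1}=H^0(L^l|_D)$ for $l=2,3$, and these spaces have dimension $d$. Moreover, $V\cap\sigma(\zeta)W_1=0$: if $a=\sigma(\zeta)a_1\in V$, then $(a,-\sigma_0a_1)$ is in the kernel of the above map. So $V$ maps isomorphically onto $H^0(L^2|_D)$. Therefore $F/F_0$ is the determinant of multiplication by $w-f_2$ on $\mathcal O_D$, which is (\ref{F}).

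For $\omega\in H^0(K)$ and $a\in W_2$, put
$$\ell_\omega(a):=\sum_{f_1(p)=\zeta}\Res_p\frac{a\,\omega}{\sigma_0\,\sigma(\zeta)}=-\sum_{\sigma_0(p)=0}\Res_p\frac{a\,\omega}{\sigma_0\,\sigma(\zeta)} .$$
The difference $\frac1{\sigma_0\sigma(\zeta)}-\frac1{\sigma_0\sigma_1}=\frac{\zeta}{\sigma_1\sigma(\zeta)}$ is regular at the zeros of $\sigma_0$. Hence $\ell_\omega$ does not depend on $\zeta$. It vanishes on $\sigma(\zeta)W_1$ for each $\zeta$, and so on $\sigma_0W_1+\sigma_1W_1$.

On an unramified fiber of $f_1$, the values of $a$ can be prescribed arbitrarily. So $\ell_\omega=0$ forces $\omega$ to vanish on all such fibers, and $\omega\mapsto\ell_\omega$ is injective. Because of the relation $\sigma_0\sigma_1=\sigma_1\sigma_0$, the space $\sigma_0W_1+\sigma_1W_1$ has dimension at most $2(d+1-m)-1$. It is thus spanned by the chosen vectors, and $\ell_1,\dots,\ell_m$ is a basis of its annihilator. Consequently $\ell_i=\ell_{\omega_i}$ for a basis $\omega_1,\dots,\omega_m$ of $H^0(K)$.

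The equation $\mathcal A(a,b)=\sigma_0^3$ implies $a/\sigma_0^2\equiv(w-f_2)^{-1}$ modulo $f_1-\zeta$ near $D$. Substituting this into the definition of $\ell_{\omega_i}(a)$ gives (\ref{R}).
\end{proof}

\paragraph{Step 3. Determination of a canonical homology basis.} Choose a rational $\varrho>0$ and $2m$ closed piecewise linear paths $\theta\mapsto(\zeta_j(\theta),w_j(\theta))$ in $\mathbb C^2$ with rational data, such that the polygons $\zeta_j$ cross each other transversally. The $j$-th \emph{tube} is the family of circles $\zeta=\zeta_j(\theta)$, $|w-w_j(\theta)|=\varrho$.

We call the collection of all choices in Steps 1--3 a \emph{scheme}. There are countably many schemes. A scheme is \emph{admissible} for a complex matrix if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item The four minors are nonzero.
\item $F_0\ne0$ on the polygons $\zeta_j$, and $F\ne0$ on the tubes.
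\item Each circle encloses exactly one root of $F(\zeta_j(\theta),\cdot)$, counted with multiplicity. For $i\ne j$, let $J_{ij}$ be the signed number of those crossings of $\zeta_i$ with $\zeta_j$ at which the two enclosed roots coincide, and put $J_{ii}=0$. Then $J$ is the standard symplectic matrix.
\end{enumerate}
Conditions (A1) and (A2) are open. Where they hold, the integers in (A3) are locally constant, because no root crosses a circle.

Suppose that the scheme is admissible for a response matrix. By (\ref{F}), the enclosed root is $f_2(p)$ for a unique point $p=c_j(\theta)$ over $\zeta_j(\theta)$, and $f_1$ is a local coordinate at this point. So $c_1,\dots,c_{2m}$ are closed curves on $X$ with intersection matrix $J$. Since $J$ is unimodular and $X$ has genus $m$, they form a canonical homology basis.

An admissible scheme exists for every response matrix. Indeed, $L$ is very ample, so for generic $\sigma_0,\sigma_1,\sigma_2$ the first two have no common zero and $f_2$ separates a generic fiber of $f_1$. Generic sections can be taken with rational coordinates. All solutions of $\sigma_0a=\sigma_1b$ in $W_1$ are then multiples of $(\sigma_1,\sigma_0)$, so the basis required in Step 2 exists. Take $V$ complementary to $\sigma_1W_1$; then $F_0(0)\ne0$. Represent a canonical basis by loops that avoid the finitely many fibers on which $\zeta=\infty$, $F_0=0$, or $F$ has a multiple root. Approximate their images under $(f_1,f_2)$ by rational polygons in general position, and take $\varrho$ small.

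\paragraph{Step 4. Determination of the period matrix.} For an admissible scheme, put
\begin{equation}\label{periods}
T_{ij}:=\frac1{2\pi i}\int_{\zeta_j}\bigg(\oint_{|w-w_j(\theta)|=\varrho}R_i(\zeta,w)\,dw\bigg)d\zeta,\qquad\mathscr P:=T_a^{-1}T_b,
\end{equation}
where $T=(T_a\,|\,T_b)$ is split into two $m\times m$ blocks.

\begin{proof}[Proof of Theorem \ref{th formula}]
Let a scheme be admissible for a response matrix. By (\ref{R}), the inner integral in (\ref{periods}) equals $2\pi i\,(\omega_i/df_1)(c_j(\theta))$. Hence $T_{ij}=\int_{c_j}\omega_i$. So $T_a$ is invertible and $\mathscr P$ is a $b$-period matrix.

Now fix a scheme admissible for $S$. It remains admissible in a neighborhood $U$ of $S$. The integrands in (\ref{periods}) are rational in the entries of the matrix and have no poles on the tubes. After shrinking $U$, the map $\mathscr P$ is therefore holomorphic on $U$. The previous paragraph applies to every response matrix in $U$ of a surface with the same $m$.
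\end{proof}

\subsection*{On the stability of the procedure under noise in a weak norm}

We now describe the algorithm of Theorem \ref{th noise} and prove the theorem. All estimates are uniform in $\Lambda'$ obeying (\ref{noise}).

\paragraph{Point values.} Parametrize $\Gamma_1,\Gamma_2$ by length and fix disjoint closed arcs $I_1\subset\Gamma_1$, $I_2\subset\Gamma_2$. Fix a real $\varphi\in C_0^\infty(\mathbb R)$ with integral one and with vanishing moments of orders $1,\dots,4N+1$. Put $\delta:=\varepsilon^{1/(4N+2)}$, $\varphi_\delta:=\delta^{-1}\varphi(\cdot/\delta)$, and
$$\kappa'_\delta(y,z):=-\big(\Lambda'\varphi_\delta(\cdot-y),\varphi_\delta(\cdot-z)\big)\qquad(y\in I_1,\ z\in I_2).$$
Define $\kappa_\delta$ in the same way from $\Lambda$. The kernel $\kappa$ is smooth near $I_1\times I_2$, and $\|\varphi_\delta\|_{H^N}=O(\delta^{-N-1/2})$. So, uniformly on $I_1\times I_2$,
\begin{equation}\label{pointwise}
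\kappa_\delta-\kappa=O(\varepsilon),\qquad\kappa'_\delta-\kappa_\delta=O(\varepsilon^{1/2}).
\end{equation}
We write $S'$ for the matrices formed from $\kappa'_\delta$.

\paragraph{Genus.} Fix sequences of distinct interior points $y_1,y_2,\ldots\in I_1$ and $z_1,z_2,\ldots\in I_2$. For an integer $l\ge0$, take the first $k_l=10l+5$ sources and the first $72l+19$ receivers. Let $Q_l$ be the matrix whose rows are the products of pairs of different rows of $S$. These products are values of sections of $K^2(2Y)$. By the Riemann--Roch theorem and Lemma \ref{complete},
$${\rm rank}\,Q_l\le3m-3+2k_l,\qquad\text{with equality for }l=m.$$
(Case (i) of that lemma holds for $m=0$ with the same proof.)

Form $Q_l'$ from $S'$, and let $r_l$ be the number of its singular values that exceed $\varepsilon^{1/4}$. By (\ref{pointwise}), $\|Q_l'-Q_l\|=O((l+1)^{3/2}\varepsilon^{1/2})$. So for small $\varepsilon$ we have $r_l\le{\rm rank}\,Q_l$ for all $l\le|\log\varepsilon|$, and $r_m={\rm rank}\,Q_m$. Hence
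$$m=\max_{l\le|\log\varepsilon|}\tfrac13(r_l+3-2k_l).$$
If $m=0$, there is nothing more to find. Otherwise take $k=10m+5$ and $n=72m+19$.

\paragraph{Choice of the scheme.} Let $\mathbf x$ denote the positions of the $k+n$ electrodes. Let $\Pi_\eta$ be the closed box of positions in which each electrode is moved by at most $\eta$. Enumerate, once and for all, the pairs consisting of a scheme and a rational $\eta>0$ so small that the electrodes remain distinct and in $I_1,I_2$. The algorithm selects the first pair such that, for all $\mathbf x\in\Pi_\eta$, the scheme is admissible for $S'(\mathbf x)$ and all quantities in (A1), (A2) exceed $\varepsilon^{1/4}$ in modulus.

For small $\varepsilon$, this is the first pair whose scheme is admissible for all exact matrices $S(\mathbf x)$, $\mathbf x\in\Pi_\eta$. Indeed, such a pair exists, and it passes the test by compactness and (\ref{pointwise}). Consider one of the finitely many earlier pairs. If some quantity in (A1), (A2) vanishes for an exact matrix $S(\mathbf x)$, take the first such quantity in the order of the construction. It is a smooth function of the matrix there, so it is $O(\varepsilon^{1/2})$ for $S'(\mathbf x)$, and the test fails. Otherwise (A3) fails for the exact data, and then also for $S'$. Thus the selected pair does not depend on $\varepsilon$ or $\Lambda'$.

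\paragraph{Averaging.} Take a smooth function $\psi$ with integral one, supported in the interior of $\Pi_\eta$. The output of the algorithm is
$$\mathbb B':=\int\mathscr P(S'(\mathbf x))\,\psi(\mathbf x)\,d\mathbf x .$$
The matrix $\mathscr P(S(\mathbf x))$ is continuous in $\mathbf x$ and belongs to the countable set of $b$-period matrices of $X$. It is therefore a constant $\mathbb B$. Expand $\mathscr P$ to first order at $S(\mathbf x)$. By (\ref{pointwise}), the quadratic remainder is $O(\varepsilon)$, and so is the contribution of $\kappa_\delta-\kappa$. In the term containing the $(i,j)$-th entry, integrate out all variables except $y_i,z_j$. We get
$$\mathbb B'-\mathbb B=\iint\Theta(y,z)\,(\kappa'_\delta-\kappa_\delta)(y,z)\,dy\,dz+O(\varepsilon).$$
Here $\Theta$ is a smooth matrix function, independent of $\varepsilon$ and $\Lambda'$, with compact support in the interior of $I_1\times I_2$.

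Using Fourier series and cutoff functions, write each entry of $\Theta$ as $\sum_\alpha f_\alpha(y)h_\alpha(z)$, where $f_\alpha,h_\alpha$ are smooth, supported in $I_1,I_2$, and $\sum_\alpha\|f_\alpha\|_{H^N}\|h_\alpha\|_{H^N}<\infty$. The corresponding entry of the integral is
$$-\sum_\alpha\big((\Lambda'-\Lambda)(\varphi_\delta*f_\alpha),\varphi_\delta*h_\alpha\big).$$
Convolution with $\varphi_\delta$ is bounded in $H^N$ uniformly in $\delta$, so this sum is $O(\varepsilon)$ by (\ref{noise}). Theorem \ref{th noise} is proved.

\section{Optimal number of sources}

Here we prove Theorem \ref{th sharp}. Now $m\ge2$ is an upper bound, and $m_0:=m(M)\le m$.

\paragraph{Curve through the columns.} We use the following facts about an irreducible nondegenerate curve in $\mathbb P^r$ \cite[Ch.~III, \S\S1--2]{ACGH}. Its degree is at least $r$, with equality only for the rational normal curve. Its general hyperplane section spans the hyperplane, and the monodromy group of this section is the full symmetric group. Also, $j$ points of $\mathbb P^{r-1}$ in linear general position impose at least $\min(j,\,i(r-1)+1)$ conditions on forms of degree $i$.

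\begin{lemma}\label{two curves}
Let $r\ge4$, and let $C\ne C'$ be irreducible nondegenerate curves in $\mathbb P^r$ of degrees $e\ge e'$, where $e'\le3r$. Then some form of degree $7$ vanishes on $C'$ but not identically on $C$.
\end{lemma}
\begin{proof}
We first show that a general hyperplane section of $D=C\cup C'$ is in linear general position. Its monodromy group is a subgroup of $\mathfrak S_e\times\mathfrak S_{e'}$ that projects onto both factors. By biduality, a general tangent hyperplane of $C$ is not tangent to $C'$ and contains no singular point of $D$. It is simply tangent to $C$ at one point. A small loop around it therefore acts as a transposition in the first factor and trivially in the second. So the monodromy group is the whole product.

Hence, for each $a\le r$, the tuples consisting of a transversal hyperplane $H$, of $a$ distinct points of $H\cap C$, and of $r-a$ distinct points of $H\cap C'$ form a connected manifold. For some such tuple the $r$ points are independent, because $H\cap C$ and $H\cap C'$ each span a general $H$. So for general $H$ all such $r$-tuples are independent.

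Let $h$ denote the Hilbert function. For $1\le i\le7$,
$$h_D(i)-h_D(i-1)\ge h_{D\cap H}(i)\ge\min\big(2e',\,i(r-1)+1\big)\ge\frac{3i+1}{12}\,e',$$
since $i(r-1)+1\ge(3i+1)r/4$ for $r\ge4$. Summing gives $h_D(7)\ge1+\frac{91}{12}e'>1+7e'\ge h_{C'}(7)$.
\end{proof}

Let $M,M'$ have the same data. Conformal changes of the metric near the electrodes multiply rows and columns by arbitrary positive numbers, so we may assume that $S=S'$. Keep only $k=2m+1$ or $k=2m+3$ sources, and put $r=k-1$. In both cases
$$\deg A=2m_0-2+2k\le\min(3r,\,6m+4),$$
and the same holds for $M'$. Then
\begin{equation}\label{same curve}
\phi(X)=\phi'(X')=:C .
\end{equation}
Otherwise, after interchanging $M$ and $M'$ if necessary, Lemma \ref{two curves} gives a form of degree $7$ that vanishes on $\phi'(X')$ but not on $\phi(X)$. It defines a nonzero section of $A^7$ that vanishes at all receivers. This is impossible, since $n>7(6m+4)$.

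\paragraph{Proof of a).} Take $k=2m+1$. Let $\tilde C$ be the normalization of $C$, and let $f:X\to\tilde C$ be the map induced by $\phi$. It intertwines $\tau$ with complex conjugation. By Lemma \ref{embedding}, a),
$$\deg f\cdot\deg C=2m_0+4m\le3r,$$
so $\deg f\le3$. The fiber of $f$ through $y_i$ is $\tau$-invariant, and by (\ref{B kappa}) it contains no other point of $\Gamma$.

If $\deg f=3$, then $C$ is a rational normal curve and is smooth. The ramification index of $f$ at $y_i$ is then exactly two. The remaining point of the fiber is fixed by $\tau$, a contradiction.

If $\deg f=2$, then $f$ is ramified at all $2m+1$ sources. The Riemann--Hurwitz formula forces $\tilde C=\mathbb P^1$ and $m_0=m$, so $\deg C=3m$. If $\deg f=1$, then $\deg C\ge4m$. Hence $\deg f=\deg f'$. If both degrees equal one, then $(X,\tau)\cong(X',\tau')$ and we are done.

It remains to treat the case $\deg f=\deg f'=2$. Choose a real coordinate $\zeta$ on $\tilde C$ in which all branch values of $f$ and $f'$ are finite. Then $X$ is the curve
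$$w^2=R(\zeta)=\pm\prod_{i=0}^{2m+1}(\zeta-a_i),\qquad\tau(\zeta,w)=(\bar\zeta,\bar w),$$
where $a_i=f(y_i)$ for $i\ge1$. The last branch value $a_0$ is also real; let $y_0$ be the point over it. The curve $\Gamma$ lies over $m+1$ disjoint real intervals, and the covering is trivial over their complement. So $M$ is orientable and $\mathcal L=K$. Let $\iota$ be the hyperelliptic involution. We show that $R$ is the same for $X$ and $X'$.

First, $\phi^{-1}(\phi(y_i))=\{y_i\}$ for $i\ge1$. Otherwise some $s_p$, $p\notin Y$, vanishes at the $2m$ sources other than $y_i$. Comparing its divisor with that of $d\zeta$ shows that $y_0+y_i$ is linearly equivalent to $2\,\iota p$. These divisors are different. Since $m\ge2$, the only pencil of degree two is the hyperelliptic one, so $y_0=\iota y_i=y_i$, which is false. Thus exactly one point of $\tilde C$ lies over each coordinate point, and $a_i=a'_i$ for $i\ge1$.

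Next, $\iota^*\mathbf s$ and $\mathbf s$ define the same map and have no common zeros as sections of $K(2Y)$. So they differ by a constant factor, which equals $-1$ by (\ref{pole}). Hence $s_i=u_i(\zeta)\,d\zeta/w$ with rational $u_i$. The only finite pole of $u_i$ is a simple pole at $a_i$, with some residue $r_i$, and the $u_i$ have no common finite zero. The same is true of the $u'_i$. The ratio $u'_i/u_i$ does not depend on $i$, so it has no finite zeros or poles and is constant.

In the local coordinates $\sqrt{\zeta-a_i}$, formula (\ref{pole}) gives
$$B(y_i,y_j)=\frac{u_j(a_i)}{r_j}\cdot\frac{\sqrt{\partial_\zeta R(a_j)}}{\sqrt{\partial_\zeta R(a_i)}}\ne0.$$
The symmetry of $B$ now yields
$$\frac{\partial_\zeta R(a_1)}{\partial_\zeta R(a_2)}=\frac{r_1u_2(a_1)}{r_2u_1(a_2)} .$$
The right-hand side is the same for $X$ and $X'$. The left-hand side is a known nonzero multiple of $(a_1-a_0)/(a_2-a_0)$. Therefore $a_0=a'_0$.

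Finally, the function $u_2/u_1$ has a simple zero at $a_1$ and is positive on $f(\Gamma\setminus Y)$. This determines the side of $a_1$ on which $R>0$, and hence the sign of $R$. So $(X,\tau)\cong(X',\tau')$.

\paragraph{Proof of b).} Take any $2m+3$ of the sources. By Lemma \ref{embedding}, b) and (\ref{same curve}), both $\phi$ and $\phi'$ are injective normalization maps of $C$. So $\phi'^{-1}\circ\phi$ is a biholomorphism that intertwines $\tau$ with $\tau'$ and matches the chosen sources and all receivers. A nontrivial automorphism of $X$ has at most $2m+2<n$ fixed points. Hence this biholomorphism does not depend on the chosen sources. This proves the uniqueness, and shows also that the triples $(M,Y,Z)$ have no nontrivial automorphisms.

By Teichm\"uller theory (see \cite{Ga}, applied to the $\tau$-symmetric deformations of $X$), the moduli space of such triples is then a smooth manifold. Local charts are given by families of Beltrami differentials $\mu$, which can be taken with supports in the interior of $M$. The cotangent space consists of the $\tau$-real elements $q$ of $H^0(K^2(Y+Z))$, with the pairing $\Re\int_M\mu q$.

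In such a chart, $S$ depends smoothly on the parameters. The variation of $(\Lambda f,h)$ is the variation of the Dirichlet form, evaluated on the harmonic extensions $u^f,u^h$. It is a nonzero constant multiple of $\Re\int_M\mu\,\partial u^f\partial u^h$. Letting $f,h$ tend to delta functions, we find that the variation of $\log S_{ij}$ is a nonzero absolute constant times
$$\Re\int_M\mu\,q_{ij},\qquad q_{ij}:=\frac{s_{y_i}s_{z_j}}{B(y_i,z_j)}.$$
So $d\log\rho_{ij}$ is represented by $q_{ij}+q_{11}-q_{i1}-q_{1j}$.

Let $q\in H^0(K^2(Y+Z))$. By Lemma \ref{span}, $q=\sum\lambda_{ij}q_{ij}$. Since $q$ has no double poles and $[q_{ij}]_{y_i}=[q_{ij}]_{z_j}=1$, all row sums and column sums of $(\lambda_{ij})$ vanish. Hence
$$q=\sum\lambda_{ij}(q_{ij}+q_{11}-q_{i1}-q_{1j}).$$
The $q_{ij}$ are $\tau$-real, so for $\tau$-real $q$ the coefficients may be taken real. Thus the differentials $d\log\rho_{ij}$ span the cotangent space, and $\rho$ is an immersion. An injective immersion is bi-Lipschitz on compact sets.

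\paragraph{Proof of c).} Let $a_1<\dots<a_{2l}$ be real and put $R_0(\zeta)=-\prod_i(\zeta-a_i)$. Let $X_0$ be the curve $w^2=R_0(\zeta)$, with $\tau(\zeta,w)=(\bar\zeta,\bar w)$. Then $M_0=X_0/\tau$ is the sphere slit along the $l$ intervals on which $R_0\ge0$, and $m(M_0)=l-1$. Give $M_0$ a metric invariant under $\iota:w\mapsto-w$, and place the sources at the $2l$ branch points. Each Poisson kernel $P_{y_i}$ is invariant under $\iota$ and $\tau$. So it has the form $U_i(\zeta)$, where $U_i$ is harmonic on the sphere outside the slits and $U_i(\bar\zeta)=U_i(\zeta)$.

Take $l=m+1$, so that $k=2m+2$. Choose receivers with $\iota z_1\notin Z$. Replacing $z_1$ by $\iota z_1$ does not change $S$. An equivalence between the two triples would be a nontrivial automorphism of $X_0$ with more than $2m+2$ fixed points, which is impossible.

Now take $l=m$, so that $k=2m$. For $\Im p>0$, let $X_p$ be the curve
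$$w^2=(\zeta-p)(\zeta-\bar p)R_0(\zeta),$$
with the same formula for $\tau$, and put $M_p=X_p/\tau$. Then $m(M_p)=m$. The map
$$(\zeta,w)\mapsto\Big(\zeta,\ w\big/\sqrt{(\zeta-p)(\zeta-\bar p)}\Big)$$
identifies a collar of $\partial M_p$ conformally with a collar of $\partial M_0$. Use it to transfer the electrodes, and the metric near the boundary, from $M_0$ to $M_p$.

The function $U_i(\zeta)$ is well defined and harmonic in the interior of $M_p$, and in the collar it coincides with the Poisson kernel of $M_0$. It is therefore the Poisson kernel of $M_p$ at $y_i$. So the functions $\kappa(\cdot,y_i)$ on the whole boundary do not depend on $p$.

On the other hand, hyperelliptic curves of genus $m\ge2$ are isomorphic only if their branch sets are projectively equivalent. Only finitely many M\"obius maps send three points of a given branch set to $a_1,a_2,a_3$. Hence each isomorphism class contains $X_p$ for only finitely many $p$. Theorem \ref{th sharp} is proved.

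\begin{thebibliography}{99}
\bibitem{APSS} G.S. Alberti, D. Poletti, S. Sanna, M. Santacesaria. Analytic inverse problems with finitely many random measurements. arXiv:2608.14324.
\bibitem{AS} G.S. Alberti, M. Santacesaria. Calder\'on's inverse problem with a finite number of measurements. \emph{Forum Math. Sigma} 7 (2019), e35.
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris. \emph{Geometry of Algebraic Curves}, Vol.~I. Springer, 1985.
\bibitem{B} M.I. Belishev. The Calderon problem for two-dimensional manifolds by the BC-method. \emph{SIAM J. Math. Anal.} 35 (2003), 172--182.
\bibitem{BK} M.I. Belishev, D.V. Korikov. Stability of determination of Riemann surface from its Dirichlet-to-Neumann map in terms of Teichm\"uller distance. \emph{SIAM J. Math. Anal.} 55 (2023), 7426--7448.
\bibitem{Bell} S.R. Bell. Finitely generated function fields and complexity in potential theory in the plane. \emph{Duke Math. J.} 98 (1999), 187--207.
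\bibitem{DH} B. Deconinck, M. van Hoeij. Computing Riemann matrices of algebraic curves. \emph{Physica D} 152--153 (2001), 28--46.
\bibitem{Ga} F.P. Gardiner. \emph{Teichm\"uller Theory and Quadratic Differentials}. Wiley, 1987.
\bibitem{GLP} L. Gruson, R. Lazarsfeld, C. Peskine. On a theorem of Castelnuovo, and the equations defining space curves. \emph{Invent. Math.} 72 (1983), 491--506.
\bibitem{Har} B. Harrach. Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes. \emph{Inverse Problems} 35 (2019), 024005.
\bibitem{HM} G. Henkin, V. Michel. On the explicit reconstruction of a Riemann surface from its Dirichlet--Neumann operator. \emph{Geom. Funct. Anal.} 17 (2007), 116--155.
\bibitem{HPS} N. Hyv\"onen, P. Piiroinen, O. Seiskari. Point measurements for a Neumann-to-Dirichlet map and the Calder\'on problem in the plane. \emph{SIAM J. Math. Anal.} 44 (2012), 3526--3536.
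\bibitem{KM} K. Khuri-Makdisi. Linear algebra algorithms for divisors on an algebraic curve. \emph{Math. Comp.} 73 (2004), 333--357.
\bibitem{K} D. Korikov. Determination of period matrix of double of surface with boundary via its DN map. \emph{Canad. J. Math.} (2025); arXiv:2501.10595.
\bibitem{K2} D. Korikov. Stability estimates in determination of non-orientable surface from its Dirichlet-to-Neumann map. arXiv:2306.14024.
\bibitem{K3} D. Korikov. On non-homeomorphic surfaces with close DN maps. arXiv:2602.13236.
\bibitem{KK} D. Korikov, A. Kokotov. The determinant of the Dirichlet-to-Neumann map for a surface with boundary and periods of holomorphic differentials on its double. arXiv:2608.09737.
\bibitem{LLS} M. Lassas, T. Liimatainen, M. Salo. The Poisson embedding approach to the Calder\'on problem. \emph{Math. Ann.} 377 (2020), 19--67.
\bibitem{LU} M. Lassas, G. Uhlmann. On determining a Riemannian manifold from the Dirichlet-to-Neumann map. \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 771--787.
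\bibitem{Mum} D. Mumford. Varieties defined by quadratic equations. In \emph{Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.
\bibitem{SS} M. Schiffer, D.C. Spencer. \emph{Functionals of Finite Riemann Surfaces}. Princeton University Press, 1954.
\end{thebibliography}

\end{document}
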